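\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{C}P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand*{\themaintheorem}{\Alph{maintheorem}}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title[Ricci solitons on line bundles]{Non-collapsed steady and conical expanding Ricci solitons on line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ricci solitons, cohomogeneity one}

\begin{document}

\begin{abstract}
Ricci solitons in the Dancer-Wang set-up are studied on complex line bundles over products of $m$ Fano K\"ahler Einstein manifolds, with Fano indices $p_i$ and twisting numbers $q_i$. Non-collapsed steady solitons exist if and only if $|q_i|>p_i$ for some $i$, and then they form a real analytic family of dimension $m-1$. Every cone in the ansatz is the asymptotic cone of an expanding soliton if and only if $|q_i|>p_i$ for all $i$. All initial data with concave potential give complete solitons if and only if $|q_i|\le p_i$ for all $i$. On direct sums of at least two copies of the line bundle, non-collapsed steady solitons always exist.
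\end{abstract}

\maketitle

\section*{Introduction}

A gradient Ricci soliton consists of a Riemannian manifold $(M,g)$ and a function $u$ with
\[
\Ric+\Hess u+\frac{\varepsilon}{2}g=0 .
\]
This paper concerns the \emph{steady} case $\varepsilon=0$ and the \emph{expanding} case $\varepsilon>0$. Einstein metrics are regarded as \emph{trivial} solitons. Applications to the Ricci flow require more than completeness. A steady soliton can model a finite time singularity on a closed manifold only if it is \emph{non-collapsed}: for some $\kappa>0$, every ball of radius $r$ on which $|\Rm|\le r^{-2}$ has volume at least $\kappa r^{\dim M}$. An expanding soliton smooths a conical singularity only if it is asymptotic to the given cone.

The setting is that of Wang-Wang \cite{WW} and Dancer-Wang \cite{DW}. For $i=1,\dots,m$ let $(V_i,h_i)$ be a Fano K\"ahler Einstein manifold of real dimension $d_i$ and index $p_i$, with $\Ric(h_i)=p_ih_i$. Let $E$ be the complex line bundle over $V_1\times\dots\times V_m$ with Euler class $\sum_i q_i\,c_1(V_i)/p_i$, where the integers $q_i$ are not all zero. Let $P$ be its circle bundle and $\theta$ a connection with harmonic curvature. A soliton on $E$ will be called \emph{radial} if
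\begin{equation}\label{ansatz}
g=dt^2+g_t,\qquad g_t=f(t)^2\,\theta\otimes\theta+\sum_{i=1}^m g_i(t)^2h_i,\qquad u=u(t),
\end{equation}
where $t$ is the distance to the zero section. If $q_i=0$, then $V_i$ may be any closed Einstein manifold with Einstein constant $p_i>0$, so the L\"u-Page-Pope set-up of \cite[Theorem B]{Wink} is included.

Wink \cite[Theorem A]{Wink} constructed an $m$-parameter family of steady and an $(m+1)$-parameter family of expanding complete radial solitons, by taking $-\ddot u(0)$ larger than a non-explicit constant. This keeps the circle fibre short, and the steady solitons whose asymptotics are computed there are collapsed.

For $m=1$, complete steady solitons are due to Appleton \cite{App}, Stolarski \cite{Sto} and Wink \cite{WinkHopf}, and Appleton found a non-collapsed one whenever $|q_1|>p_1$. Its uniqueness in the ansatz was recently proved by Deng-Wang \cite{DeW} and Law \cite{Law}, and in dimension four by Ribeiro-Tran \cite{RT}. Chi \cite{Chi} found further non-collapsed solitons over odd-dimensional complex projective spaces. Over a product, Appleton's theorem applies only if all ratios $|q_i|/p_i$ agree, and it then gives a single soliton. The first result treats arbitrary twisting numbers.

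\begin{maintheorem}\label{A}
The bundle $E$ carries a complete non-trivial non-collapsed radial steady soliton if and only if $|q_i|>p_i$ for at least one $i$.

In this case the initial data of these solitons form, modulo scaling, a real analytic set of dimension $m-1$. Every metric $\sum a_ih_i$ with $\sum d_i(|q_i|-p_i)/a_i>0$ is induced on the zero section by one of them. They are non-K\"ahler, have nonnegative Ricci curvature, and $g_t/t$ converges to the Wang-Ziller Einstein metric on $P$.
\end{maintheorem}

Consider next the cones
\begin{equation}\label{cone}
dt^2+t^2\Big(\bar f^2\,\theta\otimes\theta+\sum_{i=1}^m\bar g_i^2h_i\Big),\qquad \bar f,\bar g_1,\dots,\bar g_m>0 .
\end{equation}
A radial soliton is \emph{asymptotic} to \eqref{cone} if $f/t\to\bar f$, $g_i/t\to\bar g_i$ and $|\Rm|=O(t^{-2})$. The K\"ahler cones form a curve in this family. If $|q_i|>p_i$ for all $i$, they are realised by the expanding K\"ahler solitons of \cite{FIK}, \cite{DW} and \cite{CD}. The same condition turns out to govern the entire family, without any assumption on the curvature of the cone.

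\begin{maintheorem}\label{B}
Every cone \eqref{cone} is the asymptotic cone of a complete radial expanding soliton on $E$ if and only if $|q_i|>p_i$ for all $i$.
\end{maintheorem}

For example, on $\mathcal O(q_1,\dots,q_m)\to(\CP^1)^m$ the conditions in Theorems \ref{A} and \ref{B} are $\max|q_i|\ge3$ and $\min|q_i|\ge3$. Both theorems rest on explicit criteria for completeness.

\begin{maintheorem}\label{C}
Consider a maximal radial solution with $\varepsilon\ge0$ and $\ddot u(0)<0$, and set $e_i=|q_i|-p_i-\frac{\varepsilon}{2}g_i(0)^2$.
\begin{enumerate}
\item If $e_i\le0$ for all $i$, the soliton is complete. It is collapsed if $\varepsilon=0$ and asymptotic to a cone if $\varepsilon>0$.
\item If the soliton is complete, then $-2\ddot u(0)\ge\sum_i d_ie_i/g_i(0)^2$.
\end{enumerate}
Hence, for each fixed $\varepsilon\ge0$, all these solutions are complete if and only if $|q_i|\le p_i$ for all $i$. If $|q_i|>p_i$ for some $i$, then $E$ also carries complete radial expanding solitons whose curvature does not tend to zero at infinity.
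\end{maintheorem}

The K\"ahler solitons of \cite{DW} are the borderline case $e_1=\dots=e_m=0$. For $m=1$, part (a) was known in the steady case \cite{App}, and in the expanding case if $(d_1+2)q_1^2<2p_1^2$ \cite{WinkHopf}.

The Dancer-Wang set-up also allows a sphere to collapse at $t=0$. The obstruction in Theorem \ref{A} then disappears.

\begin{maintheorem}\label{D}
Let $N\ge2$ and let $q_1,\dots,q_m$ be arbitrary. For all $a_1,\dots,a_m>0$ there is a complete non-collapsed steady gradient soliton on $E^{\oplus N}$ whose scalar curvature has maximum $1$ and which induces the metric $\sum a_ih_i$ on the zero section.
\end{maintheorem}

The proofs do not use the growth estimate of \cite{Wink}. Its role is taken by two monotone quantities, which measure the failure of the K\"ahler condition. Finding non-collapsed solitons between collapsed and incomplete ones is Appleton's idea, as is the maximum principle for $f/g_i$. Degree arguments for expanding solitons were used by Nienhaus-Wink \cite{NW} for warped products, and by Bamler-Chen \cite{BC} and Rajan \cite{Raj} in dimension four.

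The non-existence statements above concern radial solitons only. No uniqueness is proved, either of the expanding soliton with a given cone or, for $m\ge2$, of the non-collapsed soliton with a given zero section.

\vspace{2mm}

\textit{Structure of the paper.} Section \ref{SecCriteria} sets up the equations and proves the criteria for completeness. Section \ref{SecApplications} applies them to steady solitons, to expanding solitons and to bundles of higher rank.

\section{Criteria for completeness}\label{SecCriteria}

\subsection{Preliminaries}

Indices $i,j$ run from $1$ to $m$, and the index $a$ runs from $0$ to $m$. Put $d_0=1$, $D=\sum_id_i$ and $n=D+1$, and note that $d_i\ge2$. Define
\[
k_i=\frac{|q_i|}{p_i},\qquad \beta_i=\frac{g_i^2}{p_i},\qquad R_i=\frac1{\beta_i},\qquad F_i=\frac{k_i}{2}fR_i,\qquad w_i=\frac{k_i^2}{4}f^2R_i,
\]
so that $F_i^2=w_iR_i$. The Ricci eigenvalues and the scalar curvature of $g_t$ are
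\[
r_0=\sum_id_iF_i^2,\qquad r_i=R_i-2F_i^2,\qquad S=\sum_id_i(R_i-F_i^2).
\]
The shape operator $L$ has eigenvalues $L_0=\dot f/f$ and $L_i=\dot g_i/g_i$. Let $\xi=-\dot u+\tr L$ and let $v>0$ solve $\dot v=\xi v$. Then $v\to0$ as $t\to0$, and the weighted Laplacian of a function of $t$ is
\[
\Delta_u\varphi=\ddot\varphi+\xi\dot\varphi=v^{-1}\tfrac{d}{dt}(v\dot\varphi).
\]
By \cite{DW}, see also \cite[Section 2.2.1]{Wink}, the soliton equations are
\begin{equation}\label{ode}
\dot L_a+\xi L_a=r_a+\frac\varepsilon2,\qquad \dot\xi=\frac\varepsilon2-\tr L^2 .
\end{equation}
The soliton is smooth on $E$ if $f$ is odd with $\dot f(0)=1$, and $g_i$, $u$ are even with $g_i(0)>0$. Normalise $u(0)=0$ and set
\[
c=-2\ddot u(0),\qquad \rho_i=R_i(0).
\]
The conservation law \cite[Section 1.1]{Wink} has the two forms
\begin{equation}\label{cons}
\Delta_u(-u)=c-\varepsilon u,\qquad \xi^2=c-\varepsilon u+S+\tr L^2+\frac{\varepsilon}{2}D .
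\end{equation}
Complete non-trivial solitons with $\varepsilon\ge0$ have $c>0$, by the scalar curvature bound of Chen \cite{Chen}, cf.\ \cite[Section 1.1]{Wink}. If $c>0$ and $\varepsilon\geq0$, then for $t>0$
\begin{equation}\label{signs}
L_0>0,\qquad \dot u<0,\qquad \ddot u<0,
\end{equation}
because the derivatives of $vL_0$, $v\dot u$ and $v\ddot u$ are $v(r_0+\frac\varepsilon2)$, $-v(c-\varepsilon u)$ and $v(\varepsilon-\dot\xi)\dot u$. With $y_i=\beta_iL_i^2$, equation \eqref{ode} gives
\begin{align}
\Delta_u\ln w_i&=2(r_0-r_i)\ge2R_i\big((d_i+2)w_i-1\big)\qquad\text{if }w_i>0,\label{w}\\
\Delta_u\beta_i&=\varepsilon\beta_i+2-4w_i+4y_i,\label{beta}\\
\dot y_i&=2\beta_iL_i\big(r_i+\tfrac\varepsilon2-(\xi-L_i)L_i\big).\label{y}
\end{align}
The letter $K$ denotes positive constants which may change from line to line. The curvature of $\theta$ is parallel on the base, so the Gauss, Codazzi and O'Neill formulae give
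\begin{equation}\label{Rm}
|\Rm|\le K\Big(\sum_a\big(|\dot L_a|+L_a^2\big)+\sum_i\big(R_i+F_i^2\big)\Big).
\end{equation}

As in \cite{WW} and \cite{DW}, let $s=\int_0^tf$, and write a prime for $d/ds$. In the variables
\[
\alpha=f^2,\qquad \ell_i=\frac{L_i}{f},\qquad \phi_i=\frac{F_i}{f}=\frac{k_iR_i}{2},\qquad H=\frac{\xi-L_0}{f},\qquad Q=f(\xi+L_0)
\]
the system \eqref{ode} is equivalent to
\begin{equation}\label{sode}
\begin{aligned}
H'&=-\sum_id_i(\ell_i^2+\phi_i^2),&\qquad Q'&=\varepsilon+\alpha\sum_id_i(\phi_i^2-\ell_i^2),\qquad \alpha'=Q-H\alpha,\\
R_i'&=-2\ell_iR_i,& \ell_i'&=\frac{R_i+\varepsilon/2-Q\ell_i}{\alpha}-2\phi_i^2,
\end{aligned}
\end{equation}
together with $-u'=H-\sum d_i\ell_i$. The second line can also be written as
\begin{equation}\label{gamma}
\beta_i''=\frac{2+\varepsilon\beta_i-Q\beta_i'}{\alpha}+\frac{(\beta_i')^2-k_i^2}{\beta_i}.
\end{equation}

Local solutions come from the classical theorem of Briot and Bouquet. Suppose that $\Phi$ is analytic, $\Phi(0,Y_0)=0$, and no eigenvalue of $\partial_Y\Phi(0,Y_0)$ has positive real part. Then $sY'=\Phi(s,Y)$ has a unique solution with $Y=Y_0+O(s)$. It is analytic in $s$ and in any parameters on which $\Phi$ and $Y_0$ depend analytically.

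Apply this to $Y=(H,Q,R_i,\alpha/s,\ell_i)$ with
\begin{equation}\label{initial}
Q(0)=\alpha'(0)=2,\qquad R_i(0)=\rho_i,\qquad \ell_i(0)=\frac{\rho_i}{2}+\frac\varepsilon4,\qquad H(0)=\frac c2+\sum_id_i\ell_i(0).
\end{equation}
The linearisation is triangular with eigenvalues $0$ and $-1$. Since $s$ is an even function of $t$, every $(c,\rho)\in\R\times(0,\infty)^m$ determines a unique smooth soliton. It is defined on a maximal interval $0\le t<T$ and is complete if and only if $T=\infty$.

The system \eqref{sode}, \eqref{initial} makes sense for real $k_i\ge0$ and for $\rho\in[0,\infty)^m$, and its solutions depend analytically on $(c,\rho,k)$. If $\rho_i=0$, then $R_i=F_i=w_i=0$. In all cases $R_i=\rho_ib_i^{-2}$, where $b_i=\exp\int_0^tL_i$, and \eqref{cons}, \eqref{signs} remain valid.

\subsection{Two monotone quantities}

The first quantity is $H-\sum d_i\phi_i$. Since $\phi_i'=-2\ell_i\phi_i$, it satisfies
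\begin{equation}\label{mono}
\Big(H-\sum_id_i\phi_i\Big)'=-\sum_id_i(\ell_i-\phi_i)^2 .
\end{equation}
It gives a necessary condition for completeness. Part (a) below extends the criteria in \cite{Wink} on positivity of the shape operator.

\begin{proposition}\label{Necessary}
Let $\varepsilon\ge0$, $c>0$ and $\rho\in[0,\infty)^m$, with $\rho_i+\varepsilon>0$ for all $i$.
\begin{enumerate}
\item If $L_i(t_0)\le0$ for some $t_0>0$, then $L_i<0$ on $(t_0,T)$. The solution is complete if and only if all $L_i$ are positive on $(0,T)$. In particular, incompleteness is an open condition on $(c,\rho)$.
\item If the solution is complete, then $\int_1^\infty\phi_i^2\,ds<\infty$ and $H\ge\sum_id_i\phi_i$. In particular,
\begin{equation}\label{obstruction}
c\ge\sum_id_i\Big((k_i-1)\rho_i-\frac\varepsilon2\Big).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(b) As $f$ increases, $s$ ranges over $[0,\infty)$. By \eqref{signs}, $H\ge\sum d_i\ell_i$. If $H$ became negative, then $H'\le-H^2/D$ from that time on, and $H$ would blow up at a finite value of $s$. So $H\ge0$, and the equation for $H'$ shows that each $\phi_i^2$ is integrable at infinity. Thus $\sum d_i\phi_i\to0$ along a sequence, and the nonincreasing function in \eqref{mono} is nonnegative. Its value at $s=0$ gives \eqref{obstruction}.

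(a) By \eqref{initial}, $L_i>0$ for small $t$. At a first zero of $L_i$ one has $r_i+\frac\varepsilon2\le0$, which forces $k_i\rho_i>0$. The function
\[
\beta_i^2\Big(r_i+\frac\varepsilon2\Big)=\beta_i+\frac\varepsilon2\beta_i^2-\frac{k_i^2}{2}f^2
\]
has negative derivative wherever $L_i\le0$. Since $\frac{d}{dt}(vL_i)=v(r_i+\frac\varepsilon2)$, both this function and $L_i$ are negative at all later times. Then $\phi_i$ increases, and $T<\infty$ by (b).

If all $L_i$ stay positive, then $-\dot u$ and the $L_a$ lie in $[0,\xi]$, while $\dot\xi\le\frac\varepsilon2$. Hence $T=\infty$. So the solution is incomplete exactly if some $L_i$ is negative somewhere, which is an open condition.
\end{proof}

The second quantity is $Q-\varepsilon s$, which is nonincreasing as long as $L_i\ge F_i$ for all $i$. For $m=1$ and $\varepsilon=0$, the functions $Q$ and $\beta_1'$ also appear in \cite[Section 2.3]{Law}, where the opposite inequalities are used.

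\begin{proposition}\label{Sufficient}
Let $\varepsilon\ge0$, $c>0$ and $\rho\in(0,\infty)^m$. If $k_i\le1+\frac\varepsilon2\beta_i(0)$ for all $i$, then the solution is complete and
\[
\beta_i'\ge1+\frac\varepsilon2\beta_i(0),\qquad L_i\ge F_i,\qquad Q\le2+\varepsilon s .
\]
\end{proposition}

\begin{proof}
Note that $\beta_i'(0)=1+\frac\varepsilon2\beta_i(0)$ and that $L_i\ge F_i$ means $\beta_i'\ge k_i$. Assume first that $k_i<\beta_i'(0)$ for all $i$, and choose any $\kappa_i\in[k_i,\beta_i'(0))$. Suppose that there is a first value of $s$ at which $\beta_i'=\kappa_i$ for some $i$. Up to this point $Q\le2+\varepsilon s$ and $\beta_i\ge\beta_i(0)+\kappa_is$. At this point \eqref{gamma} therefore gives
\[
\alpha\beta_i''\ge2+\varepsilon\big(\beta_i(0)+\kappa_is\big)-(2+\varepsilon s)\kappa_i=2\big(\beta_i'(0)-\kappa_i\big)>0,
\]
a contradiction. This proves the inequalities. In the general case, replace $k_i$ by $\lambda k_i$ and let $\lambda\uparrow1$. Completeness follows from proposition \ref{Necessary}.
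\end{proof}

\subsection{A criterion for collapse}

The next condition is open and invariant under scaling. Put $\eta=\xi-L_0$ and $\delta=1/(100D)$.

\begin{lemma}\label{Collapse}
Let $\varepsilon=0$, $c>0$ and $\rho\in(0,\infty)^m$. As long as all $L_j$ are positive, $y_i\le1$ for all $i$. If at some time $t_0>0$
\begin{equation}\label{trap}
L_0<\delta\eta,\qquad\text{and}\qquad L_i>0,\quad w_i<\delta\quad\text{for all }i,
\end{equation}
then the solution is complete and $f<2f(t_0)$.
\end{lemma}

\begin{proof}
While $L>0$ one has $\xi\ge2L_i$, so \eqref{y} gives $\dot y_i\le2L_i(1-y_i)$. This proves the first claim.

Consider the maximal interval $[t_0,t_1)$ on which $L>0$ and $f<2f(t_0)$. There $\chi_i=(R_i/R_i(t_0))^{1/8}\le1$ and $w_i\le4\delta\chi_i\le\frac14$. In particular $r_i\ge R_i/2$, so $vL_i$ increases. Using $L_i^2\le R_i$,
\[
\Delta_u\chi_i=\chi_i\Big(-\frac{r_i}{4}+\frac{L_i^2}{16}\Big)\le-\frac{\chi_iR_i}{16},\qquad \Delta_u\ln f=\sum_id_iw_iR_i\le4\delta\sum_id_i\chi_iR_i .
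\]
Thus $\Psi=\ln f+64\delta\sum d_i\chi_i$ satisfies $\Delta_u\Psi\le0$, and hence $v\dot\Psi\le(vL_0)(t_0)$.

By \eqref{cons}, $\eta(\eta+2L_0)\ge S\ge3r_0$. Also $\sum_id_iL_i^2\le\eta^2/2$. Therefore
\[
\dot\eta=L_0\eta-\sum_id_iL_i^2-r_0\ge-\frac56\eta^2,\qquad\text{so that}\qquad \frac{d}{dt}\frac{1}{v\eta}\le-\frac1{6v}.
\]
Integration yields $\Psi(t)-\Psi(t_0)\le6(L_0/\eta)(t_0)$, and so
\[
\ln\frac{f(t)}{f(t_0)}\le(64D+6)\delta\le0.67<\ln2 .
\]
Hence $t_1=T$, and $T=\infty$ by proposition \ref{Necessary}.
\end{proof}

\section{Applications}\label{SecApplications}

\subsection{Steady solitons}\label{SecSteady}

Let $\varepsilon=0$ and $\rho\in(0,\infty)^m$. Scaling the metric multiplies $(c,\rho)$ by a positive constant, so $c=1$ is assumed in this subsection. The scalar curvature $1-\dot u^2$ is maximal exactly on the zero section, whose Ricci eigenvalues are the $\rho_i$. Each homothety class thus corresponds to finitely many $\rho$.

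\begin{lemma}\label{SteadyBounds}
A complete solution satisfies $w_i\le1/(d_i+2)$ and $1<\xi\le1+n/t$. For $t\ge1$,
\[
-\dot u\ge\frac1K,\qquad \frac tK\le\beta_i\le Kt,\qquad L_a\le\frac Kt,\qquad |L_a-r_a|+|\dot L_a|\le\frac K{t^2},
\]
where $K$ depends only on $n$ and an upper bound for the $\beta_i(0)$.
\end{lemma}

\begin{proof}
If the bound on $w_i$ fails, there is $t_0$ with $(d_i+2)w_i(t_0)>1$ and $\dot w_i(t_0)>0$. For small $\kappa>0$ the function $\Psi=\ln(w_iR_i^\kappa)$ has $\dot\Psi(t_0)>0$. As long as $w_i\ge w_i(t_0)$, inequality \eqref{w} gives
\[
\Delta_u\Psi\ge2R_i\big((d_i+2)w_i-1-\kappa\big)>0 .
\]
By proposition \ref{Necessary}, $R_i$ decreases to zero. Hence $\Psi$ increases on $[t_0,\infty)$ and $w_i\to\infty$. Then $\frac d{dt}(vL_i)\le-vR_i$ for large $t$, and $vR_i$ is nondecreasing because $\xi\ge2L_i$. This contradicts $L_i>0$.

It follows that $S>0$, so $\xi>1$ by \eqref{cons}, and $-\dot u=v^{-1}\int_0^tv\le1$. Thus $\dot\xi\le-(\tr L)^2/n\le-(\xi-1)^2/n$, which gives $\xi\le1+n/t$. The formula for $\dot u$ now shows $-\dot u\ge1/K$ for $t\ge\frac12$.

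By \eqref{beta} and lemma \ref{Collapse}, $1\le\Delta_u\beta_i\le6$. Since $\Delta_u(-u)=1$, this implies $-\dot u\le\dot\beta_i\le-6\dot u$, and the bounds on $\beta_i$ follow. Consequently $R_i,F_i^2\le K/t$. From $\dot L_a\le r_a-L_a$ one obtains $L_a\le K/t$, and then $|\dot r_a|\le K/t^2$. The last estimate follows from
\[
\frac d{dt}(L_a-r_a)=-(L_a-r_a)-(\xi-1)L_a-\dot r_a. \qedhere
\]
\end{proof}

Put $\sigma=\ln t$, $z_0=\ln(f^2/t)$ and $z_i=\ln(\beta_i/t)$. A hat marks curvature quantities of $g_t/t$. They are functions of $z$, determined by $\hat R_i=e^{-z_i}$ and $\hat F_i^2=\frac14k_i^2e^{z_0-2z_i}$, and they satisfy $\partial\hat S/\partial z_a=-d_a\hat r_a$. Along a complete solution, lemma \ref{SteadyBounds} gives
\begin{equation}\label{slow}
\frac{dz_a}{d\sigma}=2\hat r_a(z)-1+2X_a,\qquad X_a=t(L_a-r_a)=O(1/t).
\end{equation}
For $X=0$ this is a rescaled backward Ricci flow on $P$, which was studied by Lu-Wang \cite{LW}.

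This flow has exactly one stationary point $z_*$, the Einstein metric of Wang-Ziller \cite{WZ}. Indeed, the equations $\hat r_a=\frac12$ force $w_i\le1/(d_i+2)\le\frac14$ and are equivalent to
\begin{equation}\label{WZ}
\hat R_i=\frac1{2(1-2w_i)},\qquad 8w_i(1-2w_i)=k_i^2e^{z_0},\qquad \sum_i\frac{d_iw_i}{1-2w_i}=1 .
\end{equation}
The second equation determines $w_i\in[0,\frac14]$ as a function of $z_0$. The sum in the third then increases strictly from $0$, and it is at least $1$ when the largest $w_i$ reaches $\frac14$.

Let $\mathcal I$, $\mathcal C$ and $\mathcal N$ be the sets of $\rho\in(0,\infty)^m$ for which the solution is, respectively, incomplete, complete with $f$ bounded, and complete with $f$ unbounded.

\begin{proposition}\label{Trichotomy}
\begin{enumerate}
\item The sets $\mathcal I$ and $\mathcal C$ are open. The solitons with $\rho\in\mathcal C$ are collapsed.
\item For $\rho\in\mathcal N$ one has $z\to z_*$, uniformly on compact subsets of $\mathcal N$. These solitons are non-collapsed and non-K\"ahler.
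\end{enumerate}
\end{proposition}

\begin{proof}
(a) The set $\mathcal I$ is open by proposition \ref{Necessary}. On a complete solution, $L_0/\eta\le K/t$ for $t\geq1$, because $\eta\ge-\dot u$. If $f$ is bounded, then also $w_i\to0$, so \eqref{trap} holds at some time. By lemma \ref{Collapse}, $\mathcal C$ is open. By \eqref{Rm}, $|\Rm|\le K/t$. For bounded $f$, a ball of radius $r=\sqrt t/K$ at distance $t$ has volume $O(t^{n/2})=o(r^{n+1})$, so the soliton is collapsed.

(b) Restrict $\rho$ to a compact subset of $\mathcal N$. The $z_i$ are uniformly bounded for $t\geq1$. The function $z_0$ is uniformly bounded above, since $w_i\le\frac14$ and some $k_i$ is positive. As \eqref{trap} never holds, $\max_iw_i\ge\delta$ beyond a uniform time, so $z_0$ is also bounded below.

Take any sequence of these solutions and any sequence $\sigma_l\to\infty$. By \eqref{slow}, the translates $z(\sigma_l+\cdot)$ subconverge to a bounded solution $z^\infty\colon\R\to\R^{m+1}$ of $dz_a/d\sigma=2\hat r_a-1$ with $w_i\le\frac14$. Along such a solution the function $\mathcal F=\ln\hat S+\frac1n\sum d_az_a$ is bounded and
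\[
\frac{d\mathcal F}{d\sigma}=-\frac2{\hat S}\sum_ad_a\Big(\hat r_a-\frac{\hat S}{n}\Big)^2 .
\]
If $\mathcal F$ is constant along it, then $\hat r_a=\hat S/n$ and $\frac d{d\sigma}\hat S^{-1}=\frac2n-\hat S^{-1}$. Boundedness on $\R$ then forces $\hat S=n/2$, so the solution is $z_*$. This applies to all orbits in the backward and forward limit sets of $z^\infty$. Hence $\mathcal F$ has the same limit at both ends of $z^\infty$, so it is constant and $z^\infty\equiv z_*$. This proves uniform convergence.

Since $L_a=O(1/t)$ and $\dot L_a=O(1/t^2)$, the metrics $g/t$, based at distance $t$, converge in $C^2$ to the product of $\R$ with the Einstein manifold $P$. Thus $|\Rm|\ge1/(Kt)$ for large $t$. A ball of radius $r$ at distance $t$ on which $|\Rm|\le r^{-2}$ therefore has $r\le K\sqrt{t+1}$, and the convergence bounds its volume below by $r^{n+1}/K$.

Finally, $\Ric(\partial_t,\partial_t)=O(t^{-2})$, whereas the other Ricci eigenvalues $-\dot uL_a$ are at least $1/(Kt)$. So the Ricci tensor has a simple eigenvalue for large $t$, and the metric is not K\"ahler.
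\end{proof}

\begin{proposition}\label{Analytic}
The set $\mathcal N$ is a closed real analytic subset of $(0,\infty)^m$.
\end{proposition}

\begin{proof}
It is closed by proposition \ref{Trichotomy}. The linearisation $A$ of $2\hat r$ at $z_*$ is symmetric with respect to $\sum d_a\zeta_a^2$. Its quadratic form is
\[
-2\Hess\hat S(\zeta,\zeta)=2\sum_id_i\hat R_i\big(w_i(\zeta_0-2\zeta_i)^2-\zeta_i^2\big).
\]
This is positive on $(1,0,\dots,0)$. If all $w_i<\frac14$, it is negative definite on $\{\zeta_0=0\}$. If $w_i=\frac14$ for some $i$, then \eqref{WZ} gives $w_j=0$ for $j\ne i$, and the $i$-th summand is a positive multiple of $\zeta_0^2-4\zeta_0\zeta_i$. In both cases $A$ has one positive and $m$ negative eigenvalues. Let $\pi_\pm$ be the corresponding projections.

Put $x=z-z_*$ and $Y=tL=\hat r(z)+X$. While $\xi>0$, \eqref{cons} gives $\xi=(1+\hat S/t+\tr Y^2/t^2)^{1/2}$, and \eqref{ode} becomes
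\begin{equation}\label{fastslow}
\frac{dx}{d\sigma}=Ax+B(x)+2X,\qquad \frac{dX}{dt}=-X+\frac1t\,G\Big(\frac1t,x,X\Big).
\end{equation}
Here $B(x)=O(|x|^2)$ and $G=Y-t(\xi-1)Y-\sum_a(2Y_a-1)\,\partial\hat r/\partial z_a$ are holomorphic near the origin. A small bounded solution on $[t_0,\infty)$, with $\pi_-x=x_-$ and $X=X^0$ at $t_0=e^{\sigma_0}$, is the same as a fixed point of
\begin{align*}
x(\sigma)&=e^{A(\sigma-\sigma_0)}x_-+\int_{\sigma_0}^\sigma e^{A(\sigma-\tilde\sigma)}\pi_-(B+2X)\,d\tilde\sigma-\int_\sigma^\infty e^{A(\sigma-\tilde\sigma)}\pi_+(B+2X)\,d\tilde\sigma,\\
X(t)&=e^{t_0-t}X^0+\int_{t_0}^te^{\tilde t-t}\,G\,\frac{d\tilde t}{\tilde t}.
\end{align*}
Work with complex valued continuous functions and the norm $\max\{\sup|x|,\Lambda\sup|X|\}$. On the ball of radius $\delta_1$, the right hand side has Lipschitz constant at most $K(\delta_1+1/\Lambda+\Lambda/t_0)$. Its value at zero has norm at most $K(|x_-|+\Lambda|X^0|+\Lambda/t_0)$. Choose $\Lambda$ large, then $\delta_1$ small, then $\delta_2$ small. For all sufficiently large $t_0$ and all $|x_-|,|X^0|<\delta_2$, the map is a contraction of the ball. Its fixed point depends holomorphically on the data and is real for real data. Write $\Gamma(x_-,X^0)$ for its value of $\pi_+x$ at $t_0$.

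Let $\rho^0\in\mathcal N$. By proposition \ref{Trichotomy} and \eqref{slow}, $t_0$ can be chosen so that all solutions with $\rho\in\mathcal N$ near $\rho^0$ lie in the ball and have $|x_-|,|X^0|<\delta_2/2$. For every $\rho$ in a smaller neighbourhood $U$ of $\rho^0$, the solution exists up to $t_0$, with $\xi(t_0)>0$ and $|x_-|,|X^0|<\delta_2$. If $\rho\in\mathcal N\cap U$, then
\[
\pi_+x=\Gamma(\pi_-x,X)\qquad\text{at }t_0 .
\]
Conversely, if $\rho\in U$ satisfies this equation, then the solution agrees with the fixed point by uniqueness for \eqref{fastslow}. Indeed, $\xi^2>1$ along the fixed point, so $\xi$ stays positive. Hence $\rho\in\mathcal N$. The equation is analytic in $\rho$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If all $k_i\le1$, proposition \ref{Sufficient} gives $f\le f\xi\le Q\le2$. So every solution is collapsed.

In general, $\mathcal C$ contains all sufficiently small $\rho$. Indeed, for $\rho=0$ the solution is the cigar $f=2\tanh(t/2)$, $\eta=\tanh(t/2)$, and it satisfies $L_0<\delta\eta$ at some time $t_0$. For small $\rho\in(0,\infty)^m$ this inequality persists, and $w_i<\delta$ on $[0,t_0]$. Then $r_i>0$ and hence $L_i>0$ on $(0,t_0]$, so lemma \ref{Collapse} applies.

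Suppose that some $k_i>1$, and let $\rho_i=p_i/a_i$ satisfy $\sum d_i(k_i-1)\rho_i>0$. Then $\lambda\rho\in\mathcal C$ for small $\lambda$, while $\lambda\rho\in\mathcal I$ for large $\lambda$ by \eqref{obstruction}. Both sets are open, so the ray meets $\mathcal N$. After scaling, this gives a non-collapsed soliton with the prescribed zero section.

The closed analytic set $\mathcal N$ is a proper subset of the connected manifold $(0,\infty)^m$, so its dimension is at most $m-1$. It separates $\mathcal C$ from $\mathcal I$, so its dimension is exactly $m-1$. In particular it contains a real analytic submanifold of this dimension. The Ricci eigenvalues $-\ddot u$ and $-\dot uL_a$ are nonnegative, and the remaining claims are contained in proposition \ref{Trichotomy}.
\end{proof}

\subsection{Expanding solitons}

Normalise $\varepsilon=1$ and allow $(c,\rho)\in(0,\infty)\times[0,\infty)^m$. The function $\tau=c-u$ is increasing and convex, and $\Delta_u\tau=\tau$.

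On a complete solution $\tau\to\infty$ and $\dot\tau^2\le\xi\dot\tau\le\tau$. Moreover $\frac d{dt}\tr L\le\frac12-\frac1n(\tr L)^2$, so $L$ is bounded for $t\ge1$. Hence $\mu=\dot\tau/\sqrt\tau\in(0,1]$ satisfies $\dot\mu=\sqrt\tau(1-\mu^2)+O(1)$ and tends to $1$. Together with $\dot L_i\le\rho_i+\frac12-\xi L_i$, this shows
\begin{equation}\label{tau}
\tau\sim\frac{t^2}{4},\qquad \xi\sim\dot\tau\sim\frac t2,\qquad L_i\to0\qquad\text{as }t\to\infty .
\end{equation}

Let $\mathcal U$ be the set of $(c,\rho)$ for which the solution is complete and $F_i\to0$ for all $i$. It contains every point $(c,0)$.

\begin{lemma}\label{Conical}
The set $\mathcal U$ is open in $(0,\infty)\times[0,\infty)^m$. On $\mathcal U$ the limits $\bar f=\lim f/t$ and $\bar b_i=\lim b_i/t$ exist and are positive continuous functions. If all $\rho_i>0$, then $(c,\rho)\in\mathcal U$ if and only if the soliton is asymptotic to a cone.
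\end{lemma}

\begin{proof}
Let $\Psi$ denote any of the $2m$ functions $\ln(b_i^2\tau^{-1/4})$ and $\ln(b_i^2f^{-1}\tau^{-1/4})$. Since $r_i\ge-r_0$ and $\Delta_u\ln\tau\le1$, one has
\[
\Delta_u\Psi\ge\tfrac14-3r_0\geq\tfrac1{10}\qquad\text{wherever }r_0\le\tfrac1{20}.
\]
So for a point of $\mathcal U$ there is a time $t_0$ at which $\tau>4$, $r_0<\frac1{20}$ and all $\dot\Psi>0$. These conditions also hold at $t_0$ for nearby parameters. They are preserved for $t\ge t_0$, because the $F_i$ are nonincreasing while all $\dot\Psi>0$. They imply $L_i>0$ and $R_i,F_i\le K\tau^{-1/4}$, with $K$ locally uniform. By proposition \ref{Necessary}, $\mathcal U$ is open.

Write $b_0=f$. For $t\ge t_0$ and $0<\kappa\le1$,
\[
\Big|\Delta_u\ln\frac{b_a^2}{\tau}\Big|=\Big|2r_a+\frac{\dot\tau^2}{\tau^2}\Big|\le K\tau^{-1/4},\qquad
\Delta_u\tau^{-\kappa}=-\kappa\tau^{-\kappa}\Big(1-(\kappa+1)\frac{\dot\tau^2}{\tau^2}\Big)\le-\frac\kappa2\tau^{-\kappa}.
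\]
For a larger $K$, the functions $\pm\ln(b_a^2/\tau)+K\tau^{-1/4}$ therefore have nonpositive weighted Laplacian and negative derivative at $t_0$. Hence
\[
\Big|\frac d{dt}\ln\frac{b_a^2}{\tau}\Big|\le-K\frac d{dt}\tau^{-1/4}.
\]
By convexity $\tau\to\infty$ locally uniformly on $\mathcal U$, so $\ln(b_a^2/\tau)$ converges locally uniformly. With \eqref{tau}, this proves the claim on the limits.

It follows that $r_a=O(1/\tau)$, and the same comparison with $\kappa=1$ gives $2L_a=\dot\tau/\tau+O(t^{-3})$. By \eqref{cons}, $\dot\tau^2=\tau+O(1)$, so $\dot L_a=r_a+\frac12-\xi L_a=O(t^{-2})$. If all $\rho_i>0$, then \eqref{Rm} yields $|\Rm|=O(t^{-2})$. Conversely, $F_i\to0$ on any soliton asymptotic to a cone.
\end{proof}

The following observation relates the cone to the initial data.

\begin{lemma}\label{Mean}
Let $\varphi$ be a smooth even function of $t$ along a complete solution, and put $\psi=\Delta_u\varphi-\varphi$. If $\psi\ge0$, then $\varphi/\tau$ is nondecreasing. If $\varphi/t^2\to\bar\varphi$, then
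\[
\inf\psi\le4c\,\bar\varphi-\varphi(0)\le\sup\psi .
\]
\end{lemma}

\begin{proof}
One has $v\tau^2\frac d{dt}(\varphi/\tau)=\int_0^tv\tau\psi$ and $v\dot\tau=\int_0^tv\tau$. So $\frac d{dt}(\varphi/\tau)$ is $\dot\tau/\tau^2$ times a weighted mean of $\psi$. Now integrate, using $\int_0^\infty\dot\tau/\tau^2=1/c$.
\end{proof}

Put $\bar x_i=\lim f^2R_i=\rho_i\bar f^2/\bar b_i^2$ and
\[
\Theta\colon\mathcal U\to(0,\infty)\times[0,\infty)^m,\qquad \Theta(c,\rho)=(\bar f,\bar x_1,\dots,\bar x_m).
\]
The cone \eqref{cone} corresponds to $\bar x_i=p_i\bar f^2/\bar g_i^2$.

\begin{proposition}\label{Proper}
If $k_i>1$ for all $i$, then $\Theta$ is proper and surjective.
\end{proposition}

\begin{proof}
\emph{A priori estimates.} Let $(c,\rho)\in\mathcal U$. By \eqref{w}, $w_i$ has no local maximum above $\frac14$. Therefore $f^2R_i\le\max\{k_i^{-2},\bar x_i\}$, and $\Omega=\sup_{i,t}\alpha\phi_i$ is bounded in terms of the $\bar x_i$.

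By \eqref{tau}, $H$ decreases to $1/(2\bar f)$. Also $H\ge\sum d_i\phi_i$ by proposition \ref{Necessary}. Hence \eqref{sode} gives
\[
\alpha''=1+2\alpha\sum_id_i\phi_i^2-H\alpha'\le H(2\bar f+2\Omega-\alpha'),
\]
and so $0<\alpha'\le2\max\{1,\bar f+\Omega\}$. Now
\[
\Delta_u\alpha-\alpha=(\alpha')^2+2\sum_id_i(\alpha\phi_i)^2\ge0,
\]
and lemma \ref{Mean} yields
\begin{equation}\label{cbounds}
f^2\le4\bar f^2\tau,\qquad 4c\bar f^2\le4\max\{1,\bar f+\Omega\}^2+2D\Omega^2 .
\end{equation}
Furthermore, $\ddot\tau\le\tau$ implies $\tau\le c\cosh t$. If $c\to0$ while $\rho$ stays bounded, then $f$ stays bounded away from zero at a small fixed time, by continuous dependence. The first inequality in \eqref{cbounds} then shows that $\bar f\to\infty$.

\emph{Properness.} Take a sequence in $\mathcal U$ whose image lies in a compact set. Along it $\Omega$ is bounded, $c$ is bounded above by \eqref{cbounds}, and $\rho$ is bounded by \eqref{obstruction}, because all $k_i>1$. By the last observation, $c$ is bounded away from zero. So a subsequence converges to some $(c,\rho)$ with $c>0$. The limit solution is complete, since incompleteness is open, and $fF_i=\alpha\phi_i$ is bounded along it. As $f^2/\tau$ is nondecreasing, $f\to\infty$. Thus $F_i\to0$ and $(c,\rho)\in\mathcal U$.

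\emph{Degree.} Let $\widetilde{\mathcal U}\subset(0,\infty)\times\R^m$ be the open set of all $(c,\zeta)$ with $(c,\zeta_1^2,\dots,\zeta_m^2)\in\mathcal U$. The map
\[
\widetilde\Theta\colon\widetilde{\mathcal U}\to(0,\infty)\times\R^m,\qquad \widetilde\Theta(c,\zeta)=\big(\bar f,\ \zeta_1\bar f/\bar b_1,\dots,\zeta_m\bar f/\bar b_m\big)
\]
is continuous and proper. Its target is connected, so it has a Brouwer degree, which can be computed at $(1,0)$.

All preimages of $(1,0)$ have $\zeta=0$. For $\zeta=0$ one has $\Omega=0$, so \eqref{cbounds} gives $\bar f<1$ when $c>1$. Also $\bar f>1$ for all $c\le c_1$, if $c_1\in(0,1)$ is small. For small $\delta_1$ the box $[c_1,2]\times[-\delta_1,\delta_1]^m$ therefore lies in $\widetilde{\mathcal U}$ and contains all preimages in its interior. On each face of the box, the components of $\widetilde\Theta-(1,0)$ and of $(1-c,\zeta)$ normal to that face have the same sign. The linear homotopy between these maps thus has no zeros on the boundary, and the degree is $-1$. Hence $\widetilde\Theta$ and $\Theta$ are surjective.
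\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
If all $k_i>1$, the claim follows from proposition \ref{Proper} and lemma \ref{Conical}, since $\bar x_i>0$ implies $\rho_i>0$.

Suppose now that $k_1\le1$. Write $\bar\beta_i=\bar g_i^2/p_i$ and consider the cone with
\[
\bar f=\tfrac18,\qquad \bar\beta_1=\tfrac1{32},\qquad \bar\beta_j=\Lambda\quad\text{for }j\ge2 .
\]
Choose $\Lambda$ so large that $k_j^2\bar f^2\le\Lambda$ and $k_j\le8\Lambda-8$ for all $j\ge2$. Assume that a radial soliton is asymptotic to this cone. Then $\lim w_i\le\frac14$ for all $i$, so $w_i\le\frac14$ everywhere by \eqref{w}. By \eqref{beta},
\[
1\le\Delta_u\beta_i-\beta_i\le2+4y_i .
\]
Lemma \ref{Mean} gives $4c\bar\beta_1\ge1$, that is $c\ge8$. It also gives $\beta_j/\tau\le4\Lambda$ for $j\ge2$.

Let $j\ge2$. Wherever $\dot y_j\ge0$, equation \eqref{y} and $\xi\ge2L_j$ imply $\xi L_j\le1+2R_j$. By \eqref{cons}, $\xi^2\ge\tau+R_j$. At such points the Cauchy-Schwarz inequality shows
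\[
y_j\le\beta_j\frac{(1+2R_j)^2}{\tau+R_j}\le\frac{\beta_j}{\tau}+4\le4\Lambda+4 .
\]
Since $y_j(0)=0$, this bound holds everywhere. By lemma \ref{Mean},
\[
\beta_j(0)\ge4c\Lambda-16\Lambda-18\ge16\Lambda-18 .
\]
Thus $k_i\le1+\beta_i(0)/2$ for all $i$, and proposition \ref{Sufficient} gives $\beta_1\ge s$. As $s\sim\bar ft^2/2$, this means $\bar\beta_1\ge\frac1{16}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The condition $e_i\le0$ is the hypothesis of proposition \ref{Sufficient}, which gives completeness in (a). In the steady case, collapse was shown in the proof of Theorem \ref{A}. In the expanding case $F_i\le L_i\to0$ by \eqref{tau}, so lemma \ref{Conical} applies. Part (b) is \eqref{obstruction}.

If some $k_i>1$, fix any $c>0$. By (b), there are incomplete solutions for every $\varepsilon\geq0$. For $\varepsilon=1$, the conical and the incomplete solutions thus form disjoint non-empty open subsets of $(0,\infty)^m$. So some $\rho$ lies in neither. The corresponding soliton is complete, and some $F_j$ does not tend to zero. A plane spanned by the circle direction and a direction in $V_j$ has sectional curvature $F_j^2-L_0L_j$, and $L_0L_j\to0$. Hence the curvature does not decay.
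\end{proof}

\subsection{Bundles of higher rank}

The sphere bundle of $E^{\oplus N}$ is a circle bundle over $\CP^{N-1}\times V_1\times\dots\times V_m$. So \eqref{ansatz} applies with one more factor, marked by the index $*$, for which $d_*=2N-2$, $p_*=N$ and $k_*=1/N$. The metric closes smoothly if $f$ and $g_*$ are odd with $\dot f(0)=1$ and $\dot g_*(0)^2=\frac12$, while $g_1,\dots,g_m$ and $u$ are even, cf.\ \cite{DW}. Let $\varepsilon=0$. The constant in \eqref{cons} is now $c=-2N\ddot u(0)$.

\begin{proof}[Proof of Theorem \ref{D}]
\emph{Local solutions.} Write
\[
\alpha=s\tilde\alpha,\qquad \beta_*=s\tilde\beta,\qquad \beta_*'=\tfrac1N+s\nu,\qquad Q=2N+s\tilde Q,\qquad \tilde H=H-d_*\phi_* .
\]
With $i$ running from $1$ to $m$, equations \eqref{sode} and \eqref{gamma} become
\begin{align*}
\tilde H'&=-\frac{d_*\nu^2}{4\tilde\beta^2}-\sum_id_i(\ell_i^2+\phi_i^2),\qquad R_i'=-2\ell_iR_i,\qquad s\tilde\beta'=\frac1N+s\nu-\tilde\beta,\\
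s\tilde\alpha'&=Q-\tilde\alpha-\frac{(N-1)\tilde\alpha}{N\tilde\beta}-s\tilde H\tilde\alpha,\qquad s\ell_i'=\frac{R_i-Q\ell_i}{\tilde\alpha}-2s\phi_i^2,\\
s\tilde Q'&=-\tilde Q-\frac{d_*\tilde\alpha\nu}{4\tilde\beta^2}\Big(\frac2N+s\nu\Big)+s\tilde\alpha\sum_id_i(\phi_i^2-\ell_i^2),\\
s\nu'&=-\nu-\frac{\tilde Q/N+Q\nu}{\tilde\alpha}+\frac{\nu}{\tilde\beta}\Big(\frac2N+s\nu\Big).
\end{align*}
Given $(c,\rho,\nu_0)$, prescribe at $s=0$ the values $\tilde\alpha=2$, $\tilde\beta=1/N$, $R_i=\rho_i$, $\ell_i=\rho_i/(2N)$, $\nu=\nu_0$, $\tilde Q=-2N(N-1)\nu_0$ and
\[
\tilde H(0)=\frac{c+\sum_id_i\rho_i}{2N}+N(N-1)\nu_0 .
\]
The linearisation is block triangular. It has eigenvalue $0$ for $\tilde H$ and $R_i$, eigenvalue $-1$ for $\tilde\beta$, eigenvalue $-N$ for $\tilde\alpha$ and $\ell_i$, and eigenvalues $0,-N$ on the $(\tilde Q,\nu)$ block. The theorem of Briot and Bouquet gives solutions which depend analytically on $(c,\rho,\nu_0)$. They are smooth solitons near the zero section if all $\rho_i>0$. Scaling the metric multiplies $(c,\rho,\nu_0)$ by a positive constant.

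Let $c>0$ and $\rho_i>0$. Then proposition \ref{Necessary}, apart from formula \eqref{obstruction}, lemmas \ref{Collapse} and \ref{SteadyBounds}, and proposition \ref{Trichotomy} hold with the same proofs, where $D$ and all sums include the new factor. Indeed, of the initial conditions these proofs use only continuous dependence, the signs \eqref{signs}, $L>0$ for small $t$, and the conditions $v=0$, $y_i\le1$ and $w_i\le1/(d_i+2)$ at $t=0$. For the new factor, $y_*(0)=w_*(0)=1/(2N)=1/(d_*+2)$.

\emph{Shooting.} Fix $c=1$ and $\rho_i=p_i/a_i$. If $\nu_0$ is very negative, then $\tilde H(0)<0$, and the solution is incomplete by proposition \ref{Necessary}(b).

As $\nu_0\to\infty$, the rescaled data converge to $(c,\rho,\nu_0)=(0,0,1)$. This solution is the Taub-NUT type metric of B\'erard-Bergery \cite{BB}. Substitution in \eqref{sode} and \eqref{gamma} confirms that it is given by $R_i=\ell_i=0$ and
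\[
\beta_*=\frac sN+\frac{s^2}{2},\qquad H=(N-1)\frac{\beta_*'}{\beta_*},\qquad Q=\frac{2+\alpha}{\beta_*'},\qquad \alpha=\frac{2\beta_*'}{\beta_*^{N-1}}\int_0^s\frac{\beta_*^{N-1}}{(\beta_*')^2}.
\]
As $s\to\infty$ one has $\alpha\to2/(2N-3)$, $w_*\to0$ and $sH\to2N-2$. Since $\alpha$ is bounded, $\liminf s\alpha'\le0$. So there is a time $t_0$ at which $L_0/\eta=\alpha'/(2\alpha H)<\delta$, $w_*<\delta$ and $L_*>0$.

These inequalities persist for nearby data with $c>0$ and $\rho_i>0$. For such data, also $w_i<\delta$ and hence $L_i>0$ on $(0,t_0]$. By lemma \ref{Collapse}, the solutions with large $\nu_0$ are complete and have bounded $f$.

The values of $\nu_0$ with an incomplete solution, and those with a complete solution and bounded $f$, thus form disjoint non-empty open subsets of $\R$. Some value lies in neither, and by proposition \ref{Trichotomy}(b) it gives a complete non-collapsed soliton. Its scalar curvature $1-\dot u^2$ has maximum $1$.
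\end{proof}

\end{document}
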